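\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\odotZ}[1]{\overset{....}{#1}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Proof}{\noindent {\bf Proof. }}
\newcommand{\finbox}{\hspace*{\fill}$\rule{0.17cm}{0.17cm}$\par\medskip}

\begin{document}

\title{Integral Submodular Flows in Bidirected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Integral submodular flows in bidirected graphs include both non-bipartite
matchings and ordinary submodular flows. They also include matroid parity,
so finding one takes exponentially many oracle calls in general. We prove
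that the problem is solvable in strongly polynomial time whenever the two
sides of the submodular inequality never differ by exactly one. Every
integer-valued submodular function has this property after multiplication
by an integer $k\geq 2$. No linear representation is needed. Under the same
hypothesis, we compute an integral flow that is decreasingly minimal on a
given set of source edges. As a special case, the matroid parity problem is
solvable in polynomial time for the union of $k\geq 2$ copies of an arbitrary
matroid given by an independence oracle. The exponential lower bound of
Lov\'asz and of Jensen and Korte is thus confined to $k=1$.
\end{abstract}

\section{Introduction} \label{Intro}

A submodular flow, or base-flow, is a function on the edges of a digraph
whose net in-flow vector lies in a given base-polyhedron. Edmonds and Giles
\cite{EG} proved that base-flows with integral data form an integral
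polyhedron. Frank and Murota \cite{FM} described its fairest integral
elements and computed one in strongly polynomial time. Here an element is
considered fairest on an edge-set $F$, and is called {\bf $F$-dec-min}, if
its values on $F$, listed in decreasing order, form a lexicographically
smallest sequence.

This theory covers network flows and matroid intersection but not
non-bipartite matchings. The standard way to add matchings to a flow model,
due to Edmonds and Johnson \cite{EJ}, is to use a {\bf bidirected graph}
$D=(V,A)$. Each edge of $D$ has one or two {\bf ends}, and each end is
attached to a node and has sign $+1$ or $-1$. Loops are allowed. An edge with
only one end is a {\bf source edge}. For $x:A\to{\bf R}$, let $\psi_x(v)$
be the sum, over the ends at $v$, of the sign of the end times the $x$-value
of its edge. For bounds $f,g:A\to{\bf Z}$ and a base-polyhedron
$B\subseteq{\bf R}^V$, let
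\begin{equation} \label{(Q)}
Q=Q(f,g;B):=\{x\in{\bf R}^A:\ f\leq x\leq g,\ \psi_x\in B\}.
\end{equation}
Its elements are the {\bf bidirected base-flows}. As in \cite{FM}, we write
$\odotZ{Q}$ for the set of integral elements of a polyhedron $Q$.

In this setting it is already hard to decide whether $\odotZ{Q}$ is empty.
The question contains the {\bf matroid parity problem}, in which the
ground-set of a matroid is partitioned into pairs and one seeks a largest
independent union of pairs. Lov\'asz \cite{Lov} and Jensen and Korte
\cite{JK} showed that this requires exponentially many calls to an
independence oracle. The aim of this paper is to show that one simple
numerical condition on $B$ removes the obstacle.

\subsection{Main results} \label{main-results}

Let $b:2^V\to{\bf Z}$ be a submodular function with $b(\emptyset)=0$, and
let $B(b)$ be its base-polyhedron. The {\bf gap} of two sets
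$X,Y\subseteq V$ is the non-negative integer
\[
b(X)+b(Y)-b(X\cap Y)-b(X\cup Y).
\]
We call $b$ {\bf thick} if no gap is equal to $1$. Modular functions are
thick, and a sum of thick functions is thick. Most importantly, $kb$ is
thick for {\em every} integer-valued submodular function $b$ and every
integer $k\geq2$. Throughout, $b$ is given by an evaluation oracle.

\begin{theorem} \label{MAIN}
Let $D=(V,A)$ be a bidirected graph with bounds $f,g:A\to{\bf Z}$, let $b$
be a thick submodular function on $V$, and let $Q=Q(f,g;B(b))$. There is a
strongly polynomial algorithm that finds an element of $\odotZ{Q}$ or
concludes that $\odotZ{Q}$ is empty.
\end{theorem}

For modular $b$, this is the feasibility problem of Edmonds and Johnson,
which contains perfect matchings and capacitated factors. For a digraph and
an arbitrary integral base-polyhedron $B$, the theorem of Edmonds and Giles
shows that $Q(f,g;B)$ has an integral element precisely when $Q(2f,2g;2B)$
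has one. So the feasibility problem for ordinary base-flows is covered, too.
We can also make the flow fair on the source edges.

\begin{theorem} \label{FAIR}
In the setting of Theorem~\ref{MAIN}, suppose that $\odotZ{Q}$ is non-empty,
and let $F$ be a set of source edges. One can compute in strongly polynomial
time an element $x$ that minimizes $\sum_{e\in F}\varphi(x(e))$ over
$\odotZ{Q}$ for all non-decreasing convex functions $\varphi$
simultaneously. In particular, $x$ is $F$-dec-min.
\end{theorem}

Both theorems rest on the following result about a single base-polyhedron.

\begin{theorem} \label{PARITY}
Let $b$ be a thick submodular function on $V$, let $V$ be the disjoint union
of $P$ and $R$, and let $c:V\to{\bf Z}$. There is a strongly polynomial
algorithm that finds an integral element $z$ of $B(b)$ with
\begin{equation} \label{(parity)}
z(v)\equiv c(v) \pmod 2 \quad (v\in P), \qquad z(v)=c(v)\quad (v\in R),
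\end{equation}
or concludes that there is none.
\end{theorem}

Sections \ref{shrink} and \ref{barrier} develop the tools for
Theorem~\ref{PARITY}, which is proved in Section~\ref{algo}. Theorems
\ref{MAIN} and \ref{FAIR} are derived from it in Sections \ref{flows} and
\ref{decmin}. For matroids we obtain two consequences. Recall that a set is
independent in the union of $k$ copies of a matroid $M$ if it can be covered
by $k$ independent sets of $M$.

\begin{corollary} \label{union}
Let $M$ be an arbitrary matroid given by an independence oracle, and let
$k\geq2$. The matroid parity problem for the union of $k$ copies of $M$ is
solvable in polynomial time.
\end{corollary}

\begin{corollary} \label{symdiff}
Given a matroid by an independence oracle and a subset $T$ of its
ground-set, one can decide in polynomial time whether $T$ is the symmetric
difference of two bases.
\end{corollary}

By \cite{JK,Lov}, Corollary~\ref{union} fails for $k=1$. Hence thickness
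cannot be omitted from any of the three theorems.

\begin{remark} \rm
Matroid parity for linearly represented matroids was solved by Lov\'asz
\cite{Lov}, and its weighted form by Iwata and Kobayashi \cite{IK}. Dress
and Lov\'asz \cite{DL} extended the min-max formula to matroids with the
double circuit property. Makai, Pap, and Szab\'o \cite{MPS} gave an
algorithm for polymatroids without non-trivial compatible double circuits.
For general matroids there is an approximation scheme \cite{LSV}. Thickness
is a hypothesis of a different kind. For example, twice the rank function
of the V\'amos matroid is thick, although it violates Ingleton's inequality
and so has no linear representation.

The closest earlier models that combine non-bipartite matchings with
arbitrary matroids are the path-matchings of Cunningham and Geelen \cite{CG}
and the independent even factors studied by Iwata and Takazawa \cite{IT}.
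There, one matroid constrains the starting nodes of a system of paths and
another constrains their terminal nodes. In \eqref{(Q)}, a single submodular
function constrains both ends of all edges. $\bullet$
\end{remark}

\subsection{Basic notions and notation} \label{basic}

We write $X+u$ and $X-u$ for adding and deleting an element, $\chi_u$ for a
unit vector, and $\|\cdot\|$ for the $\ell_1$-norm. A vector lies {\bf
between} two others if it does so in every coordinate. With
$\widetilde x(X):=\sum[x(v):v\in X]$, the base-polyhedron of $b$ is
\[
B=B(b)=\{x\in{\bf R}^V:\ \widetilde x(V)=b(V),\ \
\widetilde x(X)\leq b(X)\ \hbox{ for all } X\subseteq V\}.
\]
The facts collected in this section can be found in
\cite{Frank,Fujishige,Murota,Schrijver}.

For $x\in\odotZ{B}$, the {\bf slack} $\sigma_x:=b-\widetilde x$ is a
non-negative function with the same gaps as $b$. A set of slack zero is {\bf
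tight} at $x$. The tight sets are closed under union and intersection. We
write $u\to v$ at $x$ if $x+\chi_u-\chi_v\in B$. This holds if and only if
every tight set containing $u$ also contains $v$. The {\bf exchange
property} states that, for $x,y\in\odotZ{B}$,
\begin{equation} \label{(exch)}
\hbox{if $x(u)<y(u)$, then $u\to v$ at $x$ for some $v$ with $x(v)>y(v)$.}
\end{equation}

The {\bf reflection} $-B$ is the base-polyhedron of the function
$X\mapsto b(V-X)-b(V)$, which is thick if $b$ is. A set $X$ is tight at $-x$
in $-B$ precisely when $V-X$ is tight at $x$ in $B$. Reflection reverses all
arrows, and so every statement below, including \eqref{(exch)}, has a mirror
image.

We have $B(b_1)+B(b_2)=B(b_1+b_2)$, and the same holds for the sets of
integral elements. The intersection of $B$ with an integral box is an
integral base-polyhedron, possibly empty. The intersection of two integral
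base-polyhedra is an integral base-flow polyhedron of a digraph. In both
cases an integral element can be found, if there is one, in strongly
polynomial time. Testing $u\to v$ amounts to minimizing a submodular
function, which also takes strongly polynomial time.

\section{Parity-constrained elements of a base-polyhedron} \label{shrink}

In Sections \ref{shrink}--\ref{algo}, let $b,P,R,c$ be as in
Theorem~\ref{PARITY}, and let $B=B(b)$. A vector $x\in\odotZ{B}$ is {\bf
admissible} if it agrees with $c$ on $R$. Its set of {\bf defects} is
\[
\df(x):=\{v\in P:\ x(v)\not\equiv c(v) \pmod 2\}.
\]
A {\bf solution} is an admissible vector without defects. When we reflect
the instance, we replace $c$ by $-c$.

We shall remove the defects two at a time, by moving one of them until it
meets another. Fix a set $O\subseteq P$, to be thought of as the defects that
stay in place. A {\bf state} is a pair $(x,s)$ such that $x$ is admissible,
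$s\in P-O$, and $\df(x)=O+s$. We call $s$ the {\bf token}. An admissible
vector $y$ is {\bf augmented} if $\df(y)=O-t$ for some $t\in O$.

Let $(x,s)$ be a state and $v\in P-s$. If $s\to v$, then passing to
$x'=x+\chi_s-\chi_v$ is an {\bf up-step}. If $v\to s$, then passing to
$x'=x-\chi_s+\chi_v$ is a {\bf down-step}. For $v\in O$, the vector $x'$ is
augmented. Otherwise $(x',v)$ is a state, and a step of the same type leads
from it back to $(x,s)$. Reflection interchanges the two types of steps.

Two distinct nodes are {\bf twins} at $x$ if no tight set contains exactly
one of them, that is, if there are arrows between them in both directions. A
state is {\bf quiet} if its token has no twin. If the token has a twin in
$O$, then one step gives an augmented vector. Other twins are treated like
blossoms in the matching algorithm of Edmonds \cite{Edmonds}.

Suppose that in the state $(x,s)$ the token has a twin $v\notin O$. The {\bf
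shrunk instance} has ground-set $V-v$, partitioned into $P-v$ and $R-v$, and
its submodular function is
\[
b^\circ(X):=\begin{cases} b(X+v) & \hbox{if $s\in X$},\\
b(X) & \hbox{if $s\notin X$}.\end{cases}
\]
Every gap of $b^\circ$ is a gap of $b$, so $b^\circ$ is thick. For a vector
$z$ on $V$, obtain $z^\circ$ by adding $z(v)$ to $z(s)$ and deleting the
coordinate $v$. The shrunk instance uses $c^\circ$ in place of $c$. If $z$ is
a solution, then $z^\circ$ is a solution of the shrunk instance. Moreover,
$(x^\circ,s)$ is a state of the shrunk instance with the same set $O$.

\begin{lemma} \label{lift}
Let $y$ be an augmented vector of the shrunk instance. With at most
$\|y-x^\circ\|$ exchanges, one can construct an augmented vector $y^*$ of
the original instance for which $\|y^*-x\|\leq\|y-x^\circ\|+1$.
\end{lemma}

\Proof
Let $\df(y)=O-t$. We maintain an admissible vector $z$ and a node
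$w\in P-\{s,v\}$ such that $z$ agrees with $x$ on $\{s,v\}$, the nodes $s$
and $v$ are twins at $z$, and
\[
\df(z)=\big((O-t)\bigtriangleup\{w\}\big)+s,
\]
where $\bigtriangleup$ is the symmetric difference. Initially $z=x$ and
$w=t$. The numbers $z(w)$ and $y(w)$ have different parities. By reflection,
we may assume that $z(w)<y(w)$.

If $w\to s$ at $z$, then $y^*:=z+\chi_w-\chi_s$ is augmented and we stop.
Otherwise there is a tight set $Z$ that contains $w$ but not $s$, and hence
not $v$. Apply \eqref{(exch)} to $z^\circ$ and $y$ in the shrunk instance.
This gives a node $w'$ with $z^\circ(w')>y(w')$ and $w\to w'$ at $z^\circ$.
Since $s$ and $v$ are twins, the tight sets at $z$ correspond exactly to the
tight sets at $z^\circ$. Therefore $w'\in Z$ and $w\to w'$ at $z$. Both $z$
and $y$ agree with $c$ on $R-v$, so $w'\in P-\{s,v\}$.

Replace $(z,w)$ by $(z',w')$, where $z':=z+\chi_w-\chi_{w'}$. The only
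property that needs checking is that $s$ and $v$ are twins at $z'$. Suppose
that a set $X$ is tight at $z'$ and contains exactly one of them. As $Z$
contains both $w$ and $w'$, it is tight at $z'$, and hence so is $X\cup Z$.
This union also contains both $w$ and $w'$, so it is tight at $z$. But it
contains exactly one of $s$ and $v$, a contradiction.

Every change of a coordinate outside $\{s,v\}$ is a unit change towards $y$.
On $\{s,v\}$ there is a single unit change, at the very end. Both bounds
follow.
\finbox

\section{A certificate of infeasibility} \label{barrier}

Let $W\subseteq P-O$ and $\ell:W\to{\bf Z}$. We look for a condition that
confines the token to $W$. The number $\ell(u)$ will be the value of
coordinate $u$ whenever the token is at $u$. Let
\[
h(X):=b(X)-\widetilde\ell(X\cap W) \qquad (X\subseteq V).
\]
The function $h$ has the same gaps as $b$.

A {\bf frame} for a state $(x,s)$ is a pair $(L,H)$ of subsets of $V$ with
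the following properties:
\begin{itemize}
\item[(F1)] $L$ and $V-H$ are tight at $x$;
\item[(F2)] $W$ is the disjoint union of $\{s\}$, $L\cap P$, and $H\cap P$;
\item[(F3)] $x-\ell$ is $0$ at $s$, is $+1$ on $L\cap P$, and is $-1$ on
$H\cap P$.
\end{itemize}
For $u\in W-L$, we say that $L$ is {\bf flat at} $u$ if $h(L+u)=h(L)$ and
\[
h(L-a)=h(L+u-a)=h(L) \qquad\hbox{for every } a\in L\cap W.
\]
Reflection replaces $\ell$ by $-\ell$ and interchanges $L$ and $H$. For
$u\in W-H$, we say that $H$ is {\bf co-flat at} $u$ if it is flat at $u$ in
the reflected instance. Neither notion depends on $x$.

A {\bf barrier} is a state together with a frame $(L,H)$ such that $L$ is
flat at every node of $W-L$ and $H$ is co-flat at every node of $W-H$.

\begin{theorem} \label{nosolution}
If there is a barrier, then there is no solution.
\end{theorem}

The flatness conditions involve only $O(|V|^2)$ values of $b$, while
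exponentially many states may be reachable by steps. The next lemma shows
that, for a thick function, these conditions reproduce themselves after each
step.

\begin{lemma} \label{propagate}
Let $(L,H)$ be a frame for $(x,s)$ such that $L$ is flat at $s$. Suppose that
an up-step leads to $(x',v)$, where $v\in L\cap P$, and let $L':=L+s-v$. Then
$(L',H)$ is a frame for $(x',v)$, and $L'$ is flat at $v$. Moreover, if $L$
is flat at a node $u\in H\cap P$, then so is $L'$.
\end{lemma}

\Proof
Let $\gamma:=h(L)$. Thickness will be used in the following form.
\begin{itemize}
\item[$(*)$] Suppose that $h(X)=h(Y)=\gamma$. If one of $h(X\cap Y)$ and
$h(X\cup Y)$ equals $\gamma$ and the other is at least $\gamma-1$, then both
equal $\gamma$.
\end{itemize}

Flatness at $s$ gives $h(L')=\gamma$. Hence
\[
\widetilde{x'}(L')=b(L)+\ell(s)-\ell(v)=b(L'),
\]
and $L'$ is tight at $x'$. The set $V-H$ contains both $s$ and $v$, so it
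remains tight. Properties (F2) and (F3) are immediate, and so $(L',H)$ is a
frame. From $x'\in B$, (F1), and (F3) we obtain
\begin{equation} \label{(lower)}
h(L'-a)\geq\gamma-1 \quad (a\in L'\cap W), \qquad
h(L'+u)\geq\gamma-1 \quad (u\in H\cap P).
\end{equation}

We claim that
\begin{equation} \label{(minus)}
h(L'-a)=\gamma \qquad\hbox{for every } a\in L'\cap W.
\end{equation}
For $a=s$, this is the known equality $h(L-v)=\gamma$. For $a\neq s$, apply
$(*)$ and \eqref{(lower)} to the sets $L'$ and $L+s-a$, whose union is $L+s$
and whose intersection is $L'-a$. Now $L'+v=L+s$, and $L'+v-a$ is $L+s-a$
for $a\neq s$ and $L$ for $a=s$. All these sets have $h$-value $\gamma$, so
$L'$ is flat at $v$.

Finally, suppose that $L$ is flat at $u\in H\cap P$, and let $U:=L+s+u$. From
$x\in B$ we have $h(U)\geq\gamma-1$. Thus $(*)$, applied to $L+s$ and $L+u$,
gives $h(U)=\gamma$. For every $a\in L\cap W$, submodularity gives
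\[
h(U-a)\leq h(L+s-a)+h(L+u-a)-h(L-a)=\gamma.
\]
For $a=v$ we have $U-v=L'+u$, and so $(*)$ and \eqref{(lower)} give
$h(L'+u)=\gamma$.

It remains to show that $h(L'+u-a)=\gamma$ for $a\in L'\cap W$. For $a=s$,
this is the known equality $h(L+u-v)=\gamma$. For $a\neq s$, submodularity
and \eqref{(minus)} give
\[
\gamma=h(L'+u)+h(L'-a)-h(L')\leq h(L'+u-a)
\leq h(U-v)+h(U-a)-h(U)\leq\gamma.
\]
Hence $L'$ is flat at $u$.
\finbox

\noindent{\bf Proof of Theorem~\ref{nosolution}.}
Suppose that $z$ is a solution. Choose a barrier, with state $(x,s)$ and
frame $(L,H)$, for which $\|x-z\|$ is minimum. Since $s$ is a defect of $x$,
we have $x(s)\neq z(s)$. By reflection, we may assume that $x(s)<z(s)$.

By \eqref{(exch)}, there is a node $v$ with $x(v)>z(v)$ and $s\to v$ at $x$.
As $x$ and $z$ agree on $R$, the node $v$ is in $P$. Flatness at $s$ shows
that $L+s$ is tight, and therefore $v\in L\cap P$. In particular,
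$v\notin O$, so the up-step to $v$ leads to a state $(x',v)$. By
Lemma~\ref{propagate}, the pair $(L+s-v,H)$ is a frame for this state, and
$L+s-v$ is flat at every node of $W$ outside it. The set $H$ has not changed.
We have thus obtained a barrier with $\|x'-z\|=\|x-z\|-2$, a contradiction.
\finbox

\section{Algorithm for the parity problem} \label{algo}

The algorithm keeps only one state for each position of the token. We first
prove that this suffices.

\subsection{Closed trees}

A {\bf closed tree} consists of a non-empty set $W\subseteq P-O$, a state
$(x_u,u)$ for each $u\in W$, and a tree on the node-set $W$, such that
\begin{itemize}
\item[(T1)] the states of adjacent nodes of the tree differ by one step;
\item[(T2)] every state $(x_u,u)$ is quiet, and every step from it leads to
a quiet state whose token is in $W$.
\end{itemize}
The states reached in (T2) need not be among the states $(x_u,u)$.

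\begin{theorem} \label{closed}
If there is a closed tree, then there is a barrier.
\end{theorem}

\Proof
Let $\ell(u):=x_u(u)$ for $u\in W$. For a set $Z$ that is tight at $x$, we
call a node $a\in Z$ {\bf loose} in $Z$ if $\sigma_x(Z-a)=1$.

\begin{claim} \label{loose}
Let $Z$ and $Z'$ be tight at $x$, and let $a$ be loose in $Z$.

\noindent{\rm (A)} If $a\in Z'$, then $a$ is loose in $Z\cap Z'$.

\noindent{\rm (B)} If $a\notin Z'$, or if $a$ is loose in $Z'$, then $a$ is
loose in $Z\cup Z'$.
\end{claim}

\Proof
In (A), the gap of $Z-a$ and $Z'$ is $1-\sigma_x((Z\cap Z')-a)$. It is at
most $1$, so it is $0$ by thickness. In (B), consider the pair $Z-a$, $Z'$ if
$a\notin Z'$, and the pair $Z-a$, $Z'-a$ otherwise. Using (A) in the second
case, we find in both cases that the gap is $1-\sigma_x((Z\cup Z')-a)$. Again
it must be $0$.
\finbox

A tight set $Z$ is {\bf low} at $x$ if $Z\cap P\subseteq W$ and every node of
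$Z\cap P$ is loose in $Z$. The empty set is low, and by Claim~\ref{loose} a
union of low sets is low. Let $L(x)$ be the largest low set at $x$. Let
$H(x)$ be the largest low set at $-x$ in the reflected instance.

\begin{claim} \label{token}
Let $s\in W$, $x=x_s$, and $L=L(x)$. Then $s\notin L$, the set $L+s$ is
tight, and every node of $L\cap P$ is loose in $L+s$.
\end{claim}

\Proof
Let $Y$ be the smallest tight set containing $s$. For each $v\in Y-s$ we have
$s\to v$. As the state is quiet, the smallest tight set containing $v$ lies
in $Y-s$. Hence $Y-s$ is tight, and so $s$ is not loose in $Y$. By
Claim~\ref{loose}(A), it is not loose in any tight set. Thus $s\notin L$.

Let $v\in(Y-s)\cap P$ and $x':=x+\chi_s-\chi_v$. By (T2), we have $v\in W$,
and $(x',v)$ is quiet. The set $Y$ is tight at $x'$. For every $w\in Y$,
\[
x'+\chi_v-\chi_w=x+\chi_s-\chi_w\in B.
\]
So $Y$ is the smallest tight set containing $v$ at $x'$. The argument of the
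first paragraph shows that $Y-v$ is tight at $x'$. Equivalently,
$\sigma_x(Y-v)=1$.

Thus, at $x$, every node of $(Y-s)\cap P$ is loose in $Y$, and by
Claim~\ref{loose}(A) also in $Y-s$. Hence $Y-s$ is low, and $Y-s\subseteq L$.
It follows that $L+s=L\cup Y$ is tight. The last assertion follows from
Claim~\ref{loose}(B).
\finbox

\begin{claim} \label{update}
Let $s$ and $v$ be adjacent in the tree, and let $x=x_s$ and $x'=x_v$. If
their states differ by an up-step, then $L(x')=L(x)+s-v$ and $H(x')=H(x)$.
If they differ by a down-step, then $H(x')=H(x)+s-v$ and $L(x')=L(x)$.
\end{claim}

\Proof
By reflection, it suffices to prove the two statements about $L(x')$. Let
$L:=L(x)$.

In a down-step we have $v\to s$ at $x$. Since $L$ is tight and $s\notin L$,
we get $v\notin L$. So $x$ and $x'$ agree on $L$, and $L$ is low at $x'$.
This proves $L\subseteq L(x')$. The reverse step gives the opposite
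inclusion.

In an up-step we have $s\to v$ at $x$, and so $v\in L$ by Claim~\ref{token}.
Let $L':=L+s-v$. The same claim gives $\sigma_x(L')=1$, so $L'$ is tight at
$x'$. The node $s$ is loose in $L'$ at $x'$, because
$\sigma_{x'}(L-v)=\sigma_x(L-v)=1$. Now let $a\in(L\cap P)-v$. The sets $L+s$
and $L+s-a$ contain both $s$ and $v$, so their slacks at $x'$ are still $0$
and $1$. By Claim~\ref{loose}(A), the node $a$ is loose in $L'$ at $x'$.
Hence $L'\subseteq L(x')$. The reverse step gives $L(x')+v-s\subseteq L$.
Since $v\notin L(x')$, we conclude that $L(x')=L'$.
\finbox

We now show that $(L(x_s),H(x_s))$ is a frame for $(x_s,s)$ for every
$s\in W$. Property (F1) holds by definition, and both sets meet $P$ only in
$W$. By Claim~\ref{token} and its mirror image, $s$ is in neither set. Let
$u\in W-s$, and follow the path of the tree from $u$ to $s$. At the start,
$u$ is in neither set and has value $\ell(u)$. By Claim~\ref{update}, if the
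first step is an up-step, then it puts $u$ into $L$ alone, with value
$\ell(u)+1$. If it is a down-step, then it puts $u$ into $H$ alone, with
value $\ell(u)-1$. The later steps do not involve $u$. This proves (F2) and
(F3).

Claim~\ref{token} and (F3) now show that $L(x_s)$ is flat at $s$ for every
$s\in W$. Indeed, with $L=L(x_s)$ and $a\in L\cap W$, the sets $L$ and $L+s$
have slack $0$, the sets $L-a$ and $L+s-a$ have slack $1$, and
$x_s(a)=\ell(a)+1$.

Finally, fix $s\in W$ and let $u\in H(x_s)\cap P$. The path from $u$ to $s$
begins with a down-step, and $u$ stays in $H$ from then on. The set $L(x_u)$
is flat at $u$. Each down-step along the path leaves $L$ unchanged, and each
up-step preserves flatness at $u$ by Lemma~\ref{propagate} and
Claim~\ref{update}. So $L(x_s)$ is flat at every node of $W-L(x_s)$. By
reflection, $H(x_s)$ is co-flat at every node of $W-H(x_s)$. We have found a
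barrier, and Theorem~\ref{closed} is proved.
\finbox

\subsection{Proof of Theorem~\ref{PARITY}}

\begin{lemma} \label{search}
Let $n=|V|$. Given a state $(x_0,s_0)$, one can in strongly polynomial time
either conclude that there is no solution or find an augmented vector $y$
with $\|y-x_0\|\leq n(2n+2)$.
\end{lemma}

\Proof
Start with $W:=\{s_0\}$ and $x_{s_0}:=x_0$, and scan each node $u$ of $W$
once. To scan $u$, examine the state $(x_u,u)$ and all steps from it. There
are three cases.
\begin{itemize}
\item[1.] Some step gives an augmented vector. Return this vector.
\item[2.] The state $(x_u,u)$, or a state reached from it by one step, is not
quiet. If its token has a twin in $O$, return the augmented vector obtained
by one further step. Otherwise shrink the token and a twin, and apply the
procedure recursively, starting from the shrunk state. If the shrunk instance
has no solution, then neither has the original one. If an augmented vector is
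found, lift it by Lemma~\ref{lift} and return the result.
\item[3.] Neither of these cases occurs. For each $v\notin W$ to which the
token can be moved by one step, add $v$ to $W$ as a neighbour of $u$, and let
$(x_v,v)$ be one of the states so reached.
\end{itemize}
If every scan ends in Case~3, then we have a closed tree. By Theorems
\ref{closed} and \ref{nosolution}, there is no solution.

Every examined state is within distance $2n$ of $x_0$. So a vector returned
without recursion is within distance $2n+2$ of $x_0$. By induction and
Lemma~\ref{lift}, a vector returned after recursion is within distance
$2n+(n-1)2n+1\leq n(2n+2)$. There is at most one recursive call, and its
ground-set is smaller. Apart from this call, both the scanning and the
lifting need $O(n^3)$ tests of the relation $\to$.
\finbox

\noindent{\bf Proof of Theorem~\ref{PARITY}.}
The admissible vectors are the integral elements of the intersection of $B$
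with a box. So we can find one, say $x$, or conclude that there is none. If
$x$ has a defect $s$, apply Lemma~\ref{search} to $(x,s)$ with
$O:=\df(x)-s$. Either there is no solution, or we obtain an admissible vector
with two fewer defects. At most $|V|$ such rounds are needed.
\finbox

\begin{remark} \rm
The proof gives a good characterization. If an admissible vector exists, then
there is no solution if and only if some sequence of shrinkings leads to an
instance with a barrier. $\bullet$
\end{remark}

\section{Bidirected base-flows} \label{flows}

We may assume that all ends of $D$ are positive. Indeed, a negative end of an
edge $e$ at $v$ can be replaced by a positive end at a new node $w$, together
with a new edge $wv$ that has two positive ends and bounds $-g(e)$ and
$-f(e)$. The $w$-coordinate of the base-polyhedron is fixed at zero, so the
new edge carries $-x(e)$. Adding a coordinate with a fixed integer value
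preserves thickness. By adding loops with $f=g=0$, we may also assume that
every node has an end attached to it.

\subsection{A proximity lemma}

Our first task is to make the differences $g(e)-f(e)$ small. As is usual for
capacitated matchings \cite{Anstee}, we do this by showing that it suffices
to search near a fractional solution.

Let $S$ be the set of ends. Let $C$ consist of the vectors $y\in{\bf R}^S$
such that $f(e)\leq y(i)\leq g(e)$ for every end $i$ of every edge $e$, and
the sums of $y$ at the nodes form an element of $B$. The second condition is
given by a submodular function on the family of unions of the end-sets of
nodes. Therefore $C$ is an integral base-polyhedron, possibly empty, whose
submodular function can be evaluated by submodular minimization. We identify
$Q$ with the set of those elements of $C$ that agree on the two ends of every
two-ended edge.

Declare some of the two-ended edges {\bf tied}, and let $S_0$ be the set of
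ends of all the other edges. Let $\disc(y)$ be the sum of $|y(i)-y(j)|$ over
the tied edges, where $i$ and $j$ denote the two ends. The next lemma is the
alternating walk argument behind the composition of jump systems \cite{BC}.

\begin{lemma} \label{repair}
Let $y,q\in\odotZ{C}$ and $\disc(q)=0$.

\noindent{\rm (A)} There is a vector $y'\in\odotZ{C}$ between $y$ and $q$
with $\disc(y')=0$ and $\sum_{i\in S_0}|y'(i)-y(i)|\leq\disc(y)$.

\noindent{\rm (B)} Suppose that $\disc(y)=0$ and that $y(i)\neq q(i)$ for an
end $i\in S_0$. Then there is a vector $y'\in\odotZ{C}$ between $y$ and $q$
with $\disc(y')=0$ that differs from $y$ on $S_0$ by exactly two unit changes
towards $q$, at least one of them at $i$.
\end{lemma}

\Proof
(A) Suppose that $y(i)<y(j)$ for the ends of a tied edge. Since $q(i)=q(j)$,
we have $y(i)<q(i)$ or $y(j)>q(j)$. Move the corresponding coordinate by one
unit towards $q$, which lowers $\disc$ by one. By the exchange property, a
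unit change of another coordinate towards $q$ takes us back into $C$. This
second change raises $\disc$ by at most one, and does not affect it if the
coordinate is in $S_0$. Repeat as long as $\disc$ is positive. The distance
to $q$ decreases in each round, and at most $\disc(y)$ rounds change a
coordinate in $S_0$.

(B) Apply the exchange property at $i$. If the other changed coordinate is in
$S_0$, we are done. Otherwise $\disc$ has become $1$, and (A) removes it with
at most one further unit change on $S_0$. There must be such a change, since
the sum over $S_0$ has the same parity for all elements of $\odotZ{C}$ with
$\disc=0$.
\finbox

For the rest of this section, we eliminate the source edges. Give each of
them a second positive end at a new node, and add a loop at this node with
bounds $\pm(1+\|f\|+\|g\|)$. Fix the new coordinate of the base-polyhedron
first at $0$ and then at $1$. The integral elements of these two instances
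together correspond exactly to those of the original instance.

\begin{lemma} \label{prox}
Suppose that there are no source edges and that $\odotZ{Q}$ is non-empty. Let
$p\in\odotZ{C}$ be a vector whose values on the two ends of each edge differ
by at most one. Then there is an element $q\in\odotZ{Q}$ with
$|q(i)-p(i)|\leq|A|+1$ for every end $i$.
\end{lemma}

\Proof
Choose $q\in\odotZ{Q}$ with $\|q-p\|$ minimum. Suppose that an edge $e$ with
ends $i,j$ has
\[
k:=q(i)=q(j)\geq p(i)+|A|+2.
\]
The case of the opposite sign is symmetric. Tie all edges except $e$, so that
$S_0=\{i,j\}$ and $\disc(p)<|A|$. Lemma~\ref{repair}(A) gives a vector $y$
between $p$ and $q$ with $\disc(y)=0$, $y(i)<k$, and $y(j)<k$.

All vectors constructed below lie between $p$ and $q$ and have $\disc=0$. If
one of them had equal values smaller than $k$ on $i$ and $j$, it would be an
element of $\odotZ{Q}$ closer to $p$ than $q$ is.

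Apply Lemma~\ref{repair}(B) at $i$, moving from $q$ towards $y$. On $(i,j)$
the result cannot be $(k-1,k-1)$, so it is $(k-2,k)$. Starting at $j$
instead, we obtain a vector with values $(k,k-2)$. Now apply
Lemma~\ref{repair}(B) at $j$, moving from the first of these two vectors
towards the second. The result has values $(k-1,k-1)$ or $(k-2,k-2)$, a
contradiction.
\finbox

\subsection{Proof of the main result} \label{mainproof}

\noindent{\bf Proof of Theorem~\ref{MAIN}.}
We may assume that every edge has two ends, both positive. Let $\tau$ be the
permutation of coordinates that interchanges the two ends of each edge. Then
$Q\subseteq C\cap\tau C$, and the right-hand side is the intersection of two
integral base-polyhedra. If it is empty, we stop. Otherwise, compute an
integral element $y$ of it. The vector $\overline y:=(y+\tau y)/2$ lies in
$C$ and agrees on the two ends of each edge. Compute $p\in\odotZ{C}$ with
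$\lfloor\overline y\rfloor\leq p\leq\lceil\overline y\rceil$.

By Lemma~\ref{prox}, we can tighten the bounds around $p$ so that
$g-f\leq2|A|+2$, without changing whether $\odotZ{Q}$ is empty. Translate $B$
by $-\psi_f$, which preserves thickness, and replace each edge $e$ by
$g(e)-f(e)$ parallel edges. We are left with an instance of polynomial size
in which $f\equiv0$ and $g\equiv1$. We keep the notation $V,A,S,b,B$ for it.

Consider the ground-set $V\cup A\cup S$. For each end $i$, belonging to the
edge $e$ and attached to the node $v$, draw one arc from $i$ to $v$ and one
from $i$ to $e$. Let $\delta(X)$ be the number of arcs leaving $X$, and let
\[
\widehat b(X):=b(X\cap V)+2\delta(X).
\]
This function is thick, being a sum of two thick functions. Its
base-polyhedron is the sum of $B$ and one segment for each arc. So it
consists of the vectors $z$ of the form
\[
z(v)=w(v)-\sum_{i\ {\rm at}\ v}\alpha_i, \qquad
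z(i)=\alpha_i+\alpha'_i, \qquad
z(e)=-\sum_{i\ {\rm end\ of}\ e}\alpha'_i,
\]
where $w\in B$ and $0\leq\alpha_i,\alpha'_i\leq2$.

Apply Theorem~\ref{PARITY} to $\widehat b$ with $P:=A$ and $R:=V\cup S$,
where $c$ is $1$ on $S$ and $0$ elsewhere. The conditions on $S$ say that
$0\leq\alpha_i\leq1$ and $\alpha'_i=1-\alpha_i$. For an edge $e$ with ends
$i,j$, the value $z(e)=\alpha_i+\alpha_j-2$ is then an even integer precisely
when $\alpha_i=\alpha_j\in\{0,1\}$. Denote this common value by $x(e)$. The
conditions on $V$ say that $\psi_x=w$. Therefore the solutions $z$ correspond
to the elements $x$ of $\odotZ{Q}$ through $x(e)=1+z(e)/2$.
\finbox

\subsection{Matroids}

Let $r$ be the rank function of a matroid $M$ on the ground-set $E$.

\medskip
\noindent{\bf Proof of Corollary~\ref{union}.}
Add a new element $v_0$, and let $b(X):=k\,r(X)$ and $b(X+v_0):=0$ for
$X\subseteq E$. As $r$ is submodular and non-decreasing, $b$ is submodular.
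It is thick since $k\geq2$. By the matroid union theorem, a set $I$ can be
covered by $k$ independent sets if and only if $|I\cap X|\leq k\,r(X)$ for
all $X\subseteq E$. Equivalently, the incidence vector of $I$, extended by
the value $-|I|$ at $v_0$, belongs to $B(b)$.

Represent each given pair by an edge with two positive ends and bounds $0$
and $1$. Add a positive source edge at $v_0$ with $f=g=-2\nu$. The elements
of $\odotZ{Q}$ then correspond to the independent unions of $\nu$ pairs.
Apply Theorem~\ref{MAIN} for each $\nu\leq|E|/2$.
\finbox

\noindent{\bf Proof of Corollary~\ref{symdiff}.}
The integral elements of $B(2r)$ are the sums of the incidence vectors of two
bases. Such a sum is odd exactly on the symmetric difference of the two
bases. Apply Theorem~\ref{PARITY} with $b=2r$, $P=E$, and $c$ the incidence
vector of $T$.
\finbox

\section{Decreasing minimality on source edges} \label{decmin}

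We again allow source edges, and assume that all ends are positive. Let $F$
be a non-empty set of source edges, and let $J$ be the set of restrictions to
$F$ of the elements of $\odotZ{Q}$.

Apply Lemma~\ref{repair}(B) with all two-ended edges tied. It shows that, for
$m,m'\in J$, any unit change of $m$ towards $m'$ either gives an element of
$J$, or gives one after a second unit change towards $m'$. In other words,
$J$ is a {\bf jump system} \cite{BC}. We use the following result of Ando,
Fujishige, and Naitoh.

\begin{theorem}[\cite{AFN}] \label{local}
An element $m$ of a finite jump system $J$ minimizes a separable convex
function $\Phi$ over $J$ if and only if $\Phi(m)\leq\Phi(m')$ for every
$m'\in J$ with $\|m'-m\|\leq2$.
\end{theorem}

It is known that a finite jump system has a simultaneous minimizer of the
kind described in Theorem~\ref{FAIR} \cite{Ando}. Our task is to compute one,
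and we begin with its largest component.

\begin{lemma} \label{beta}
If $\odotZ{Q}$ is non-empty, then
$\beta:=\min\{\max_{e\in F}x(e):x\in\odotZ{Q}\}$ can be computed in strongly
polynomial time.
\end{lemma}

\Proof
Eliminate the source edges as in Section~\ref{flows}. Treat the two resulting
instances separately, discarding an infeasible one, and take the smaller
answer. Let $\beta_0$ be the least integer such that $C\cap\tau C$ has an
integral element $y$ that is at most $\beta_0$ on all ends of the edges in
$F$. This is the problem of minimizing the largest value of an ordinary
base-flow on a specified set. Frank and Murota \cite[Section~5]{FM} solve it
in strongly polynomial time.

Clearly $\beta\geq\beta_0$. The vector $p$ obtained from $y$ as in
Section~\ref{mainproof} is also at most $\beta_0$ on these ends. Hence
$\beta\leq\beta_0+|A|+1$ by Lemma~\ref{prox}. Test each value in this range
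with Theorem~\ref{MAIN}.
\finbox

\noindent{\bf Proof of Theorem~\ref{FAIR}.}
We maintain upper bounds $g^*$ for which $Q(f,g^*;B)$ has an integral
element. Initially $g^*=g$ and all edges of $F$ are {\bf active}. In each
round, choose an active edge $e$ with $g^*(e)$ largest. If an integral
element still exists after lowering $g^*(e)$ by one, then lower it. Otherwise
make $e$ inactive. When no active edge is left, return an integral element
$x$ of $Q(f,g^*;B)$.

To make this strongly polynomial, apply Lemma~\ref{beta} to the current
bounds and the active edges, both at the start and whenever the active set
has shrunk. Replace $g^*(e)$ by $\min\{g^*(e),\beta\}$ for every active $e$.
This has the same effect as a sequence of successful rounds. By the
minimality of $\beta$, an edge becomes inactive within the next $|F|$ rounds.
So at most $|F|^2$ rounds are carried out explicitly.

Let $m$ be the restriction of $x$ to $F$. For $e\in F$, let $g_e$ denote the
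vector of upper bounds at the moment when $e$ became inactive. No element of
$\odotZ{Q}$ is bounded above by $g_e-\chi_e$. Since $x\leq g_e$, it follows
that $m(e)=g_e(e)$.

Let $\varphi$ be non-decreasing and convex, and let
$\Phi(m):=\sum_{e\in F}\varphi(m(e))$. Suppose that $m$ does not minimize
$\Phi$ over $J$. By Theorem~\ref{local}, there is an $m'\in J$ with
$\|m'-m\|\leq2$ and $\Phi(m')<\Phi(m)$. As $\varphi$ is non-decreasing,
$m'(e)<m(e)$ for some $e$. By the property of $g_e$, there is another edge
$e'\in F$ with $m'(e')>g_e(e')$. Therefore
\[
m'=m-\chi_e+\chi_{e'} \qquad\hbox{and}\qquad m(e')=g_e(e')<g(e').
\]
So the bound of $e'$ was lowered from $m(e')+1$ to $m(e')$ while $e$ was
still active. The choice of $e'$ in that round gives $m(e')+1\geq m(e)$. By
convexity, $\Phi(m')\geq\Phi(m)$, a contradiction.

Finally, a minimizer for $\varphi(t)=(|F|+1)^t$ is $F$-dec-min.
\finbox

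\begin{remark} \rm
Theorem~\ref{MAIN} supplies an element of $J$ and a membership oracle for
$J$. By the algorithm of Shioura and Tanaka \cite{ST}, any separable convex
function of the values on the source edges can therefore be minimized in
polynomial time. $\bullet$
\end{remark}

Our results do not cover costs on two-ended edges. If $F$ contains such
edges, then Theorem~\ref{MAIN} and binary search still minimize the largest
value on $F$. We leave open whether an $F$-dec-min element, or a cheapest
element for an arbitrary linear cost-function, can be found in polynomial
time for every thick $b$.

\begin{thebibliography}{99}

\bibitem{Ando} K. Ando, Weak majorization on finite jump systems,
manuscript, 1996.

\bibitem{AFN} K. Ando, S. Fujishige, and T. Naitoh, A greedy algorithm for
minimizing a separable convex function over a finite jump system,
J. Oper. Res. Soc. Japan 38 (1995) 362--375.

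\bibitem{Anstee} R. P. Anstee, A polynomial algorithm for $b$-matchings: an
alternative approach, Inform. Process. Lett. 24 (1987) 153--157.

\bibitem{BC} A. Bouchet and W. H. Cunningham, Delta-matroids, jump systems,
and bisubmodular polyhedra, SIAM J. Discrete Math. 8 (1995) 17--32.

\bibitem{CG} W. H. Cunningham and J. F. Geelen, The optimal path-matching
problem, Combinatorica 17 (1997) 315--337.

\bibitem{DL} A. Dress and L. Lov\'asz, On some combinatorial properties of
algebraic matroids, Combinatorica 7 (1987) 39--48.

\bibitem{Edmonds} J. Edmonds, Paths, trees, and flowers, Canad. J. Math. 17
(1965) 449--467.

\bibitem{EG} J. Edmonds and R. Giles, A min-max relation for submodular
functions on graphs, Ann. Discrete Math. 1 (1977) 185--204.

\bibitem{EJ} J. Edmonds and E. L. Johnson, Matching: a well-solved class of
integer linear programs, in: Combinatorial Structures and Their
Applications, Gordon and Breach, 1970, 89--92.

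\bibitem{Frank} A. Frank, Connections in Combinatorial Optimization, Oxford
University Press, 2011.

\bibitem{FM} A. Frank and K. Murota, Fair integral submodular flows,
Discrete Appl. Math. 320 (2022) 416--434.

\bibitem{Fujishige} S. Fujishige, Submodular Functions and Optimization,
2nd ed., Elsevier, 2005.

\bibitem{IK} S. Iwata and Y. Kobayashi, A weighted linear matroid parity
algorithm, SIAM J. Comput. 51 (2022).

\bibitem{IT} S. Iwata and K. Takazawa, The independent even factor problem,
SIAM J. Discrete Math. 22 (2008) 1411--1427.

\bibitem{JK} P. M. Jensen and B. Korte, Complexity of matroid property
algorithms, SIAM J. Comput. 11 (1982) 184--190.

\bibitem{LSV} J. Lee, M. Sviridenko, and J. Vondr\'ak, Matroid matching: the
power of local search, SIAM J. Comput. 42 (2013) 357--379.

\bibitem{Lov} L. Lov\'asz, The matroid matching problem, in: Algebraic
Methods in Graph Theory (Szeged, 1978), North-Holland, 1981, 495--517.

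\bibitem{MPS} M. Makai, G. Pap, and J. Szab\'o, Matching problems in
polymatroids without double circuits, in: Proc. IPCO 2007, Lecture Notes in
Computer Science 4513, Springer, 167--181.

\bibitem{Murota} K. Murota, Discrete Convex Analysis, SIAM, 2003.

\bibitem{Schrijver} A. Schrijver, Combinatorial Optimization: Polyhedra and
Efficiency, Springer, 2003.

\bibitem{ST} A. Shioura and K. Tanaka, Polynomial-time algorithms for linear
and convex optimization on jump systems, SIAM J. Discrete Math. 21 (2007)
504--522.

\end{thebibliography}

\end{document}
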